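# Extended Fokker Planck model: exact limits of abnormal transport

Claude

*Autonomous unpublished manuscript*

**Abstract**

**We determine how far a particle can be carried by the drift-free Fokker Planck equation whose diffusion factor lies between $\lambda$ and $\Lambda$ and depends on position and time. Let $K=\Lambda/\lambda\to\infty$. In dimension $d\ge2$ the largest mean square displacement is asymptotic to $\frac d4\Lambda t\log K$. For stationary media it is asymptotic to $\frac{d-1}4\Lambda t\log K$, and in one dimension there is no logarithm. The exact exponents of the corresponding tail probabilities are found as well. The gain from time dependence comes from a moving trap, which produces an almost deterministic flight over a distance much greater than the diffusion length. All these limits are reached by smooth scalar media. As a consequence, the power law of abnormal transport acquires a logarithmic factor with an optimal constant.**

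## 1. Fokker Planck equation with bounded diffusion

Random walks with short steps are described by the Fokker Planck Kolmogorov equation. Kamenshchikov [1] allowed its diffusion factor to depend explicitly on time and arrived at the extended equation

$$\frac{\partial P}{\partial t}=\frac12\nabla\cdot\big(B(x,t)\nabla P\big).\tag{1}$$

He proposed the transport law $\langle\Delta x^2\rangle=Bt$. For $B=k^2t^\alpha$ it becomes $\langle\Delta x^2\rangle=k^2t^\beta$ with $\beta=1+\alpha$. He also attributed flights, that is fast directed shifts, to non-stationary diffusion. Up to constant factors these laws are correct when $B$ depends on time alone. We find what (1) permits when $B$ depends on both variables. The assumptions are the following.

**A1.** $B(x,t)$, $x\in\mathbb R^d$, is a measurable symmetric matrix, called a *medium*. It is *stationary* if it does not depend on $t$, and *scalar* if it is a multiple of the identity.

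**A2.** Its eigenvalues lie in $[\lambda,\Lambda]$, with $\lambda>0$. The *contrast* is $K=\Lambda/\lambda$.

**A3.** The particle starts at the origin. Its position $X_t$ has the density $P(\cdot,t)$.

Nash [2] and Aronson [3] showed that the displacement is of order $\sqrt t$, with constants depending on $K$. The method of Davies [4] gives

$$P\le C_\varepsilon(\lambda t)^{-d/2}\exp\Big(-\frac{|x|^2}{(2+\varepsilon)\Lambda t}\Big).$$

See [5] for recent non-autonomous upper bounds. Integration of this estimate gives $\langle|X_t|^2\rangle\le(d+o(1))\Lambda t\log K$, which turns out to be four times too large. The upper constant $d/4$ can be extracted from Nash's entropy argument, which is related to the thermodynamic speed limit [6].

For random walks, Barlow and Perkins [7] showed that the order $\sqrt{t\log t}$ occurs on a subgraph of $\mathbb Z^2$. The closest result is that of Virág [8]. He found sharp constants and large deviation exponents for walks on fixed weighted graphs, given the weights of the start and the target. His exponent has the same shape as

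$$I_n(\rho)=\frac12\Big(\rho-\frac n{4\rho}\Big)_+^2 .$$

His theorem covers neither time dependence nor the question of what a Euclidean medium satisfying A2 can realize. To our knowledge the sharp asymptotics below, and the gap between stationary and non-stationary media, are new.

By scaling, the suprema in Theorems 1 and 2 do not depend on $\Lambda$ or $t$ once lengths are measured in units of $\sqrt{\Lambda t}$. The terms $o(1)$ refer to $K\to\infty$ with $d,\rho,\sigma$ fixed.

**Theorem 1.** *Let $d\ge2$. Put $n=d$ when the supremum is over all media, and $n=d-1$ when it is over stationary media. Then*

$$\sup_B\,\langle|X_t|^2\rangle=\Big(\frac n4+o(1)\Big)\Lambda t\log K,\tag{2}$$

*and for every $\rho>0$*

$$\sup_B\,\mathbb P\Big(|X_t|\ge\rho\sqrt{\Lambda t\log K}\Big)=K^{-I_n(\rho)+o(1)}.\tag{3}$$

*If $\rho^2<n/4$, the supremum in (3) tends to one. The same statements hold when only smooth scalar media are admitted. For $d=1$, both classes satisfy (3) with $n=0$, and $\langle X_t^2\rangle\le2\Lambda t$.*

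**Theorem 2.** *Let $d\ge2$, $\rho>0$, $0<\sigma<1/2$ and $n=d(1-2\sigma)$. The supremum over all media satisfies*

$$\sup_B\,\mathbb P\Big(\big|X_t-\rho\sqrt{\Lambda t\log K}\,e_1\big|<K^{-\sigma}\sqrt{\Lambda t}\Big)=K^{-I_n(\rho)+o(1)}.\tag{4}$$

*It tends to one if $\rho^2<n/4$. Smooth scalar media suffice.*

So a particle can be delivered, with probability close to one, to a target that is much smaller than $\sqrt{\Lambda t}$ and lies much farther away than $\sqrt{\Lambda t}$. We call this a flight. It is a continuous motion of finite variance, not a jump of a stable process.

**Theorem 3.** *Let $d\ge2$, $k>0$, $\beta=1+\alpha$ and $0<\gamma<\beta$. Replace A2 by*

$$k^2(1+t)^{\alpha-\gamma}\le B(x,t)\le k^2(1+t)^\alpha .$$

*Then*

$$\limsup_{t\to\infty}\frac{\langle|X_t|^2\rangle}{t^\beta\log t}\le\frac{d\gamma k^2}{4\beta},\tag{5}$$

*and equality holds for some scalar medium.*

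## 2. Reduction to smooth and scalar media

Measure time in units of $t$ and length in units of $\sqrt{\Lambda t/2}$. With $A=B/\Lambda$, equation (1) becomes

$$\partial_tP=\nabla\cdot(A\nabla P),\qquad K^{-1}\le A\le1,\qquad 0\le t\le1.\tag{6}$$

Write $\ell=\log K$, $m=d-1$ and $x=(x_1,z)$ with $z\in\mathbb R^m$. The distance in (3) and (4) becomes $R=\rho\sqrt{2\ell}$, and

$$\frac{(R^2-n\ell/2)_+^2}{4R^2}=I_n(\rho)\,\ell.\tag{7}$$

Throughout, $0<\varepsilon<1/4$, and $C_\varepsilon$ depends only on $d$ and $\varepsilon$. We always let $K\to\infty$ first and $\varepsilon\to0$ afterwards.

We use three standard facts about media with common ellipticity bounds.

**F1.** Their transition densities satisfy uniform Gaussian upper bounds and uniform local Hölder estimates [2, 3].

**F2.** Almost everywhere convergence of the media implies strong $L^2$ convergence of the solution operators. This follows from the energy inequality.

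**F3.** For stationary media, G-convergence is local and metrizable, and it implies strong convergence of the solution operators. Fine layers of two constant diagonal matrices, normal to a coordinate axis, G-converge to a diagonal matrix. Its entry on that axis is the harmonic mean, and its other entries are the arithmetic means [9].

By F1, strong convergence of the solution operators implies convergence of the laws of $X_1$ in total variation, for any initial law. By F2, it is therefore enough to prove upper bounds for smooth media with bounded derivatives.

For lower bounds we pass from matrices to scalars. The idea goes back to Marino and Spagnolo [10], but we need to lose almost nothing in the upper ellipticity bound.

Let $0<\delta<1$. Take a constant matrix with eigenvalues $\Lambda_1\ge\mu_1\ge\dots\ge\mu_d\ge\lambda_1$, and put $\lambda_0=\delta\lambda_1$. Suppose that $\mu_1=\dots=\mu_{j-1}$. The matrix is a laminate, normal to its $j$-th eigenvector, of $\lambda_0\,\mathrm{Id}$ in proportion $s$ and of the matrix with eigenvalues

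$$\mu_j'=\frac{1-s}{1/\mu_j-s/\lambda_0},\qquad \mu_i'=\frac{\mu_i-s\lambda_0}{1-s}\quad(i\ne j).$$

As $s$ increases from $0$ to $\lambda_0/\mu_j\le\delta$, the value $\mu_j'$ increases from $\mu_j$ to infinity. The other eigenvalues keep their order and stay in $[\mu_i,\mu_i/(1-\delta)]$. Hence some $s$ gives $\mu_j'=\mu_1'$. After $m$ steps we reach a scalar not exceeding $(1-\delta)^{-m}\Lambda_1$. So the original matrix is a G-limit of scalar media with values in $[\delta\lambda_1,(1-\delta)^{-m}\Lambda_1]$.

Now approximate a general medium almost everywhere by media that are constant on the boxes of a space-time grid. Apply F3 on each time interval, compose the solution operators, and mollify the resulting scalar medium. These operations preserve stationarity. Taking $\delta=\varepsilon/(4d)$, we obtain the following.

**Lemma 1.** *Let $\lambda_1=4d/(\varepsilon K)$. Every medium with eigenvalues in $[\lambda_1,1-\varepsilon/4]$ is a limit of smooth scalar media satisfying (6), in the sense of total variation of the law of $X_1$. The approximating media can be taken stationary if the given medium is stationary.*

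## 3. Upper limits of transport

Fix $0<\theta\le1/2$.

### 3.1. Arbitrary media

We use Davies' weighted norms [4], with a final exponent that may be close to one. Start from a smooth probability density of compact support, so that Gaussian decay justifies the integrations by parts. For $\xi>0$ put

$$\psi=\xi|x|,\quad f=e^\psi P,\quad \vartheta(t)=\theta t^\varepsilon,\quad p=\frac1{1-\vartheta},\quad \omega=\vartheta(1-\vartheta),\quad g=\Big(\frac f{\|f\|_p}\Big)^{p/2}.$$

With $\mathcal E=\int A\nabla g\cdot\nabla g$, equation (6) gives

$$\frac d{dt}\log\|f\|_p=\dot\vartheta\int g^2\log g^2-4\omega\mathcal E+2(2\vartheta-1)\int gA\nabla g\cdot\nabla\psi+\int g^2A\nabla\psi\cdot\nabla\psi .$$

Since $(1-2\vartheta)^2=1-4\omega$, the last two terms together are at most

$$4(1-\varepsilon)\omega\mathcal E+\frac{\xi^2}{4(1-\varepsilon)\omega}.$$

The logarithmic Sobolev inequality [11, Theorem 8.14] states that, for $\|g\|_2=1$ and $a>0$,

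$$\int g^2\log g^2\le a\int|\nabla g|^2-\frac d2\log(\pi e^2a).$$

Choose $a=4\varepsilon\omega/(K\dot\vartheta)=4t(1-\vartheta)/K$. As $\mathcal E\ge K^{-1}\int|\nabla g|^2$, we get

$$\frac d{dt}\log\|f\|_p\le\frac d2\,\dot\vartheta\log\frac Kt+\frac{\xi^2t^{-\varepsilon}}{4(1-\varepsilon)\theta(1-\theta)}.$$

Integrate over $[0,1]$ and let the initial density shrink to the origin. With $\mu=(1-\varepsilon)^2(1-\theta)$,

$$\log\|f(1)\|_{1/(1-\theta)}\le\frac{d\theta}2\Big(\ell+\frac1\varepsilon\Big)+\frac{\xi^2}{4\mu\theta}.$$

Take $\xi=2\mu\theta R$. Hölder's inequality gives, for every Borel set $E$ and every $R>0$,

$$\mathbb P(X_1\in E)\le\Big[C_\varepsilon K^{d/2}e^{\mu R^2}\int_Ee^{-2\mu R|x|}dx\Big]^\theta.\tag{8}$$

### 3.2. Stationary media

Here one dimension can be saved. Let $d\ge2$. Denote by $D_r$ and $S_r$ the ball and the sphere of radius $r$ about the origin. We first show that a smooth positive $f$ with $\nabla\cdot(A\nabla f)\ge0$ in $D_1$ satisfies

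$$f(0)^2\le C_\varepsilon K^{m/2+\varepsilon}\int_{D_1}f^2.\tag{9}$$

This estimate is not new. The method of spheres is due to Bella and Schäffner [12], and [13] treats the sharp power in a more general setting. We include a proof of the form that we need.

Every power $g$ of $f$ with exponent at least one is a subsolution. For Lipschitz $\eta$ vanishing on $S_1$, testing with $\eta^2g$ and using Poincaré's inequality gives

$$\|\eta g\|_{H^1}^2\le CK\int g^2|\nabla\eta|^2.\tag{10}$$

If $d=2$, the maximum principle gives, for $1/4<r<1/2$,

$$f(0)^2\le\max_{S_r}f^2\le C\int_{S_r}(f^2+f|\nabla f|).$$

Integrating in $r$ and using (10) proves (9).

If $d\ge4$ put $\chi=(d-1)/(d-3)$, and if $d=3$ put $\chi=1+1/\varepsilon$. Then $H^1(S_r)$ embeds in $L^{2\chi}(S_r)$, uniformly for $1/4\le r\le1/2$. Define

$$r_j=\frac{1+2^{-j}}4,\qquad \Delta_j=r_j-r_{j+1},\qquad N_j=\|f^{\chi^j}\|^2_{H^1(D_{r_j})}.$$

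By Chebyshev's inequality and the embedding, there is a set of radii in $(r_{j+1},r_j)$, of measure at least $\Delta_j/2$, on which

$$\int_{S_r}f^{2\chi^{j+1}}\le C_\varepsilon(N_j/\Delta_j)^\chi .$$

In (10) choose a radial $\eta$ that falls from one to zero with constant slope on this set and is locally constant in the sense that $\eta'=0$ almost everywhere else. This gives

$$N_{j+1}\le C_\varepsilon K\,2^{j(1+\chi)}N_j^\chi,\qquad N_0\le CK\int_{D_1}f^2 .$$

Iteration yields $\sup_{D_{1/4}}f^2\le C_\varepsilon K^{1+1/(\chi-1)}\int_{D_1}f^2$, which is (9).

Now let $R\ge2$, $q=1/\theta$, $\xi=(1-\theta)R$ and $s=\xi^2/(q-1)=\theta(1-\theta)R^2$. Let $\tau$ be the exit time from $D_R$, and put $w(x)=\mathbb E_xe^{-s\tau}$. Because the medium is stationary, $\nabla\cdot(A\nabla w)=sw$ in $D_R$. Also $0<w\le1$. For $\eta$ vanishing on $S_R$, testing with $w^{q-1}\eta^2$ and applying Young's inequality gives

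$$\xi^2\int w^q\eta^2\le\int w^q|\nabla\eta|^2 .$$

Take $\eta=\exp\{\xi(R-1-\max(|x|,1))\}$ for $|x|\le R-1$, and $\eta=R-|x|$ for $R-1\le|x|\le R$. The contributions of $1<|x|<R-1$ cancel. Since $\xi\ge1$,

$$\int_{D_1}w^q\le|D_R|\,e^{-2\xi(R-2)}.$$

Apply (9) to $f=w^{q/2}$, and use $\mathbb P(|X_1|\ge R)\le e^sw(0)$. The result is

$$\mathbb P(|X_1|\ge R)\le\Big[C_\varepsilon K^{m/2+\varepsilon}R^de^{4R-(1-\theta)R^2}\Big]^\theta.\tag{11}$$

### 3.3. One dimension

The function $F(x,t)=\mathbb P(X_t>x)$ solves $F_t=AF_{xx}$. For $x>0$ the function $\operatorname{erfc}(x/2\sqrt t)$ is convex and solves the heat equation. It is therefore a supersolution, and it equals one at $x=0$. The comparison principle bounds $F$ by it. To avoid the corner, compare on $x\ge x_0>0$ with a translate and let $x_0\to0$. Treating the left tail in the same way, we get

$$\mathbb P(|X_1|\ge R)\le2\operatorname{erfc}(R/2).\tag{12}$$

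This is twice the tail for $A\equiv1$, so the one-dimensional part of Theorem 1 follows.

## 4. Moving trap and flights

Let $d\ge2$. We construct a travelling medium in which strong diffusion acts almost tangentially to a family of nested closed surfaces. The particle then follows the common centre of these surfaces, while it crosses them only slowly. Feng and Zhao [14] use a moving ball to carry a particle by means of a skew-symmetric part of the matrix. Here the matrix has to be symmetric, and the trap has to work with asymptotically no loss.

### 4.1. Shape of the trap

Let $y=(y_1,z)$. Let $\phi$ be smooth away from the origin, with $\phi(ry)=\phi(y)+d\log r$ for $r>0$. Thus $y\cdot\nabla\phi=d$. Define

$$U=\frac1m\big(-z\cdot\nabla_z\phi,\ z\,\partial_1\phi\big).$$

This field is homogeneous of degree zero, and direct differentiation gives

$$\nabla\cdot U=\partial_1\phi,\qquad U\cdot\nabla\phi=0.\tag{13}$$

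For a function $F$ of degree zero, let $\overline F$ be its mean over the body $\{\phi<0\}$. In polar coordinates this is its mean over $S_1$ with weight $e^{-\phi}$. We look for a shape for which $|U|$ is nearly one in this mean.

Take a smooth function $\Xi$ with $\Xi=0$ on $(-\infty,0]$, $0\le\Xi'\le1$, and $\Xi'=1$ on $[1,\infty)$. For large $L$ put

$$f(s)=\Xi(s-L)+m\,\Xi(-s-L),\qquad \phi_0=\log|y_1|+m\log|z|+f(s),\qquad s=\log\frac{|z|}{|y_1|}.$$

Near the plane $y_1=0$ we have $\phi_0=d\log|z|+\text{const}$. Near the axis $z=0$ we have $\phi_0=d\log|y_1|+\text{const}$. So $\phi_0$ is smooth away from the origin. The quantity

$$\Theta=\frac{z\cdot\nabla_z\phi_0}m=1+\frac{f'(s)}m$$

lies in $[0,2]$ and equals one for $|s|\le L$.

In the variables $s$ and $s'=\log|y_1|+m\log|z|$, the volume element is proportional to $e^{s'}ds'\,ds$. On $\{\phi_0<0\}$ the variable $s$ therefore has density proportional to $e^{-f(s)}$. Hence $\Theta\ne1$ only on a fraction $O(1/L)$ of the body.

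Now put $\phi(y)=\phi_0(\eta y_1,z)$ with small $\eta>0$. This stretching does not change the distribution of $U_1=-\Theta$ over the body. The other components of $U$ are bounded by $\eta\sup|y||\nabla\phi_0(y)|$. Choosing first $L$ and then $\eta$, we obtain

$$\overline{\max(1,|U|^2)}\le1+\varepsilon/4 .$$

Consequently there is a smooth function $H$ of degree zero such that

$$H\ge1,\qquad H\ge(1+\varepsilon)|U|^2,\qquad h:=\overline H\le1+2\varepsilon.\tag{14}$$

The sphere is connected because $d\ge2$, and $e^{-\phi}(h-H)$ has integral zero over it. So we can solve $\Delta_{S_1}\chi=e^{-\phi}(h-H)$. Extend $\chi$ with degree zero and put $J=|y|^{2-d}\nabla\chi$. Then $\nabla\cdot J=e^{-\phi}(h-H)$. The field

$$Z=e^\phi J+\frac1d\big(H-e^\phi J\cdot\nabla\phi\big)\,y$$

is homogeneous of degree one and satisfies

$$Z\cdot\nabla\phi=H,\qquad \nabla\cdot Z=h.\tag{15}$$

All these objects depend only on $d$ and $\varepsilon$.

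### 4.2. The travelling medium

Fix $\rho>0$ and $0<\sigma<1/2$. Put

$$v=\rho\sqrt{2\ell},\qquad y=x-vte_1,\qquad r_0=K^{-1/2},\qquad r_1=K^{-\sigma}.$$

Let $0\le\zeta\le1$ be smooth, equal to one for $r_0\le|y|\le r_1$, and supported in $r_0/2\le|y|\le2r_1$. With $\lambda_1$ as in Lemma 1, define

$$W=vU+v^2Z,\qquad A=\lambda_1\,\mathrm{Id}+\zeta(y)\,\frac{W\otimes W}{v^2H}.\tag{16}$$

By (14),

$$\frac{|W|^2}{v^2H}\le\big((1+\varepsilon)^{-1/2}+C_\varepsilon v|y|\big)^2 .$$

Since $vr_1\to0$, the eigenvalues of $A$ lie in $[\lambda_1,1-\varepsilon/4]$ for large $K$. So Lemma 1 applies.

Write $\mathcal L=\partial_t+\nabla\cdot A\nabla$ and $\Gamma(F)=A\nabla F\cdot\nabla F$. By (13) and (15), $W\cdot\nabla\phi=v^2H$. In the annulus $r_0\le|y|\le r_1$ this gives $A\nabla\phi=W+\lambda_1\nabla\phi$. Therefore

$$\mathcal L\phi=-v\,\partial_1\phi+\nabla\cdot W+\lambda_1\Delta\phi=v^2h+\lambda_1\Delta\phi,\qquad \Gamma(\phi)=v^2H+\lambda_1|\nabla\phi|^2.\tag{17}$$

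The large term $v\,\partial_1\phi$, caused by the motion of the trap, has cancelled exactly. The terms with $\lambda_1$ are bounded by $C_\varepsilon$, because $\lambda_1/r_0^2=4d/\varepsilon$.

Next we flatten $\phi$ in the core. Let $H_*=\max H$ and $\phi_*=\max_{|y|=r_0}\phi$. Choose a smooth $\Psi$ that vanishes on $(-\infty,\phi_*]$ and satisfies

$$0\le\Psi'\le1,\qquad 0\le\Psi''\le\varepsilon/H_*,\qquad \Psi(s)\ge s-\phi_*-C_\varepsilon .$$

The function $\Phi=\Psi(\phi(y))$ is smooth, vanishes for $|y|\le r_0$, and is at least $d\log(|y|/r_0)-C_\varepsilon$. For large $K$, (17) gives $\mathcal L\phi\le(1+3\varepsilon)v^2$ and $v^2\le\Gamma(\phi)\le2H_*v^2$ in the annulus. Hence, throughout $|y|\le r_1$,

$$\mathcal L\Phi\le v^2(\Psi'+5\varepsilon),\qquad v^2\Psi'^2\le\Gamma(\Phi)\le2H_*v^2.\tag{18}$$

### 4.3. Probability of a flight

Put $n=d(1-2\sigma)$ and

$$c=\Big(\frac n2-2\varepsilon\Big)\ell,\qquad c_1=c-6\varepsilon v^2,\qquad b=\frac{(v^2-c_1)_+^2}{4(1-\varepsilon)v^2},\qquad \nu=\frac\varepsilon{2H_*}.$$

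Take $\varepsilon$ so small that $c_1>0$. Consider the barrier

$$G=e^{b(t-1)}\,g(\Phi-\varepsilon\ell-ct),\qquad g(s)=(1-e^{\nu s})_+^{1/\nu}.$$

It is of class $C^2$, and $0\le G\le1$. For $|y|\ge r_1$ we have $\Phi\ge n\ell/2-C_\varepsilon>\varepsilon\ell+c$ when $K$ is large, so $G=0$ there.

For $s<0$ write $u=e^{\nu s}/(1-e^{\nu s})$. Then $g'=-ug$ and $g''=((1-\nu)u^2-\nu u)g$. Put $w=\Psi'u$, so that $0\le w\le u$. Where $G>0$, (18) gives

$$\begin{aligned}\frac{\mathcal LG}G&=b+u(c-\mathcal L\Phi)+\big((1-\nu)u^2-\nu u\big)\Gamma(\Phi)\\&\ge b+c_1u-v^2w+(1-\varepsilon)v^2w^2\\&\ge b-(v^2-c_1)w+(1-\varepsilon)v^2w^2\ \ge\ 0 .\end{aligned}$$

Thus $G(X_t,t)$ is a submartingale. For every starting point with $|X_0|\le K^{-1/2}$,

$$\mathbb P\big(|X_1-ve_1|<K^{-\sigma}\big)\ge G(X_0,0)=e^{-b}g(-\varepsilon\ell)=(1-o(1))\,e^{-b}.\tag{19}$$

The ratio $b/\ell$ does not depend on $K$. By (7) it tends to $I_n(\rho)$ as $\varepsilon\to0$. If $\rho^2<n/4$, then $b=0$ for small $\varepsilon$.

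## 5. Stationary horn

The stationary limit is reached by a channel whose cross-section grows exponentially. It is a Euclidean version of the biased line in [8].

Let $d\ge2$ and $R=\rho\sqrt{2\ell}$. Put $R'=(1+\varepsilon)R$, $a=1-\varepsilon/2$ and

$$\kappa=\min\Big\{\frac{R'}{am},\ \frac{(1/2-2\varepsilon)\ell}{(1+2\varepsilon)R}\Big\},\qquad V(x)=(1,\kappa z),\qquad A=\lambda_1\,\mathrm{Id}+a\,\zeta(z)\,V\otimes V.$$

Here $0\le\zeta\le1$ is smooth, equals one for $|z|\le K^{-\varepsilon}$, and vanishes for $|z|\ge2K^{-\varepsilon}$. Since $\kappa=O(\sqrt\ell)$, Lemma 1 applies for large $K$.

In the cylinder $|z|<K^{-\varepsilon}$ the generator is

$$a(V\cdot\nabla)^2+am\kappa\,V\cdot\nabla+\lambda_1\Delta .$$

Let $w^0,w^1,w^\perp$ be independent standard Brownian motions of dimensions $1,1,m$. Put $Y_t=\sqrt{2a}\,w^0_t+am\kappa t$. By Itô's formula, until it leaves the cylinder the particle is given by

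$$X^1_t=Y_t+\sqrt{2\lambda_1}\,w^1_t,\qquad X^\perp_t=\sqrt{2\lambda_1}\,e^{\kappa Y_t}\int_0^te^{-\kappa Y_s}dw^\perp_s.\tag{20}$$

Let $\Omega$ be the event $\sup_{t\le1}|Y_t-R't|\le\varepsilon R/2$. The Cameron–Martin formula, together with Jensen's inequality on a symmetric tube, gives

$$\mathbb P(\Omega)\ge e^{-b'}\,\mathbb P\Big(\sqrt{2a}\,\sup_{t\le1}|w^0_t|\le\frac{\varepsilon R}2\Big)=(1-o(1))\,e^{-b'},\qquad b'=\frac{(R'-am\kappa)^2}{4a}.$$

On $\Omega$, Doob's inequality for the process (20), conditionally on $Y$, gives

$$\mathbb E\Big[\sup_{t\le1}|X_t^\perp|^2\,\Big|\,Y\Big]\le8m\lambda_1e^{2\kappa(1+2\varepsilon)R}\le C_\varepsilon K^{-4\varepsilon}.$$

Given $\Omega$, the particle therefore stays in the cylinder with probability $1-o(1)$. Also $Y_1\ge R+\varepsilon R/2$ on $\Omega$, and $\lambda_1\to0$. Hence

$$\mathbb P(|X_1|\ge R)\ge(1-o(1))\,e^{-b'}.\tag{21}$$

By (7), $b'/\ell\to I_m(\rho)$ as $\varepsilon\to0$. If $\rho^2<m/4$ and $\varepsilon$ is small, the minimum defining $\kappa$ is its first entry, and $b'=0$.

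## 6. Abnormal transport law

**Proof of Theorems 1 and 2.** The case $d=1$ was settled in Section 3.3, so let $d\ge2$. Use (8) with $E=\{|x|\ge R\}$ for arbitrary media, and (11) for stationary media. Absorbing the lower order factors, we get for $R\ge2$ and $0<\theta\le1/2$

$$\mathbb P(|X_1|\ge R)\le\Big[C_\varepsilon K^{n/2+\varepsilon}e^{-(1-\varepsilon)^3(1-\theta)R^2}\Big]^\theta,\tag{22}$$

with $n=d$ and $n=d-1$ respectively. Now take for $E$ the target ball in (4), whose radius in the present units is $\sqrt2K^{-\sigma}$. Then (8) bounds its probability by the right side of (22) with $n=d(1-2\sigma)$ and $R=\rho\sqrt{2\ell}$.

For $\rho^2>n/4$ choose $\theta=\frac12\big(1-n/(4\rho^2)\big)$. Then

$$\theta\Big(\frac n2-2(1-\theta)\rho^2\Big)=-I_n(\rho).$$

This proves the upper bounds in (3) and (4). For $\rho^2\le n/4$ they are trivial.

Next choose $\theta=\varepsilon$, and integrate the minimum of one and (22) with respect to $R^2$. This gives

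$$\langle|X_1|^2\rangle\le(1-\varepsilon)^{-4}\Big(\frac n2+\varepsilon\Big)\ell+C_\varepsilon .$$

Multiplication by $\Lambda t/2$ gives the upper bound in (2).

The lower bound in (4) is (19). Applying (19) with a slightly larger $\rho$ and a small $\sigma$ gives the lower bound in (3) for arbitrary media. For stationary media the lower bound is (21). In each case the probability tends to one when $\rho^2<n/4$. Letting $\rho^2\uparrow n/4$ proves the lower bound in (2). Lemma 1 transfers all these lower bounds to smooth scalar media. ∎

**Proof of Theorem 3.** Introduce the clock

$$\tau(t)=k^2\int_0^t(1+s)^\alpha ds\sim\frac{k^2t^\beta}\beta .$$

In this clock the medium, up to the original time $T$, lies between $(1+T)^{-\gamma}$ and $1$. So (2) gives (5).

For equality we define a medium successively on intervals $[0,T_j]$. Suppose that it is defined up to $T_{j-1}$, where $j\ge2$. Take $T_j$ very large, and put $B=k^2(1+t)^{\alpha-\gamma}$ on $[T_{j-1},T_j/j]$. Since $\gamma<\beta$, we may assume that

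$$\langle|X_{T_j/j}|^2\rangle\le C(T_j/j)^{\beta-\gamma},$$

with $C$ independent of $j$.

On $[T_j/j,T_j]$, every medium that lies between $1/K_j$ and $1$ in the new clock is admissible, where $K_j=(1+T_j/j)^\gamma$. This interval has the new duration $\tau_j=\tau(T_j)-\tau(T_j/j)$. On it use the trap (16) with

$$\rho^2=\frac d4\Big(1-\frac1j\Big),\qquad \sigma=\frac1{4j},$$

and with $\varepsilon$ so small that $b=0$. Replace it by a sufficiently close scalar medium from Lemma 1.

In the original units, the squared radius of the core is $\tau_j/(2K_j)\ge C^{-1}T_j^{\beta-\gamma}j^\gamma$. By Chebyshev's inequality, the particle starts in the core with probability $1-O(j^{-\beta})$. Choose $T_j$ so large that the probability in (19) exceeds $1-1/j$ and that $\log K_j\ge(1-1/j)\gamma\log T_j$. Then, as $j\to\infty$,

$$|X_{T_j}|^2\ge(1-o(1))\,\frac{d\gamma}4\,\tau(T_j)\log T_j$$

with probability tending to one. This gives equality in (5). ∎

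## Conclusions

1. The law $\langle\Delta x^2\rangle=Bt$ does not hold with a universal constant, even as an upper estimate in terms of $\Lambda$, when $d\ge2$. The sharp law at large contrast is $\frac d4\Lambda t\log K$, and the corresponding tail exponent is $I_d$. In one dimension the displacement never exceeds $2\Lambda t$ in mean square.

2. For $d\ge2$, explicit time dependence is worth exactly one dimension. Stationary media have the constant $\frac{d-1}4$ and the tail exponent $I_{d-1}$.

3. Scalar non-stationary diffusion alone produces almost deterministic flights. Formula (4) gives the exact relation, on the logarithmic scale, between their length, their accuracy and their probability.

4. When the contrast grows like $t^\gamma$, the abnormal law $k^2t^\beta$ can be exceeded along a sequence of times by a factor of order $\log t$. The optimal constant is given by (5).
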